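\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{Pr}}
\newcommand{\one}{\mathbf{1}}

\title{Equilibria in Computational Extensive-Form Games:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Halpern, Pass, and Seeman showed that if a computational game represents a
finite extensive-form game, then Nash and sequential equilibria of the finite
game yield computational equilibria of the same kind. We give a short, direct
proof. It rests on one observation: a linear inequality on outcomes that a
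player cannot violate in the finite game can be violated only negligibly in the
computational game. The Nash condition, sequential rationality, and the
computational indistinguishability of histories in an information set are three
such inequalities. The original proof for sequential equilibrium tacitly
assumes that a player can still choose between two actions on reaching an
information set. We state this assumption, and show by example that the theorem
is false without it.
\end{abstract}

\section{Introduction}

Players with limited computational power can use cryptography in place of
physical devices. Suppose that player 1 seals a bit in an envelope, player 2
tries to guess it, and player 1 then decides whether to open the envelope. If
the players run in polynomial time, a commitment scheme can serve as the
envelope. The result is a sequence of games, one for each security parameter,
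in which player 2 sees a string that determines the bit but cannot read it.
Does an equilibrium of the game with the envelope remain an equilibrium?

Halpern, Pass, and Seeman \cite{HPS} (HPS from now on) gave a general answer.
They defined when a sequence $\G$ of games \emph{represents} a finite game $G$,
and showed that the implementation in $\G$ of a Nash (resp., sequential)
equilibrium of $G$ is a computational Nash (resp., sequential) equilibrium.
These are their Theorems 4.2 and 4.6; the second depends on their Theorem 3.6,
which says that the histories in an information set of $G$ look alike in $\G$.
Each of the three has its own proof by contradiction. The proof for sequential
equilibrium also passes twice between distinguishers for conditional and
unconditional ensembles, and compares a deviation at an information set with a
sequence of simulating strategies in $G$.

\paragraph{Our contributions.}
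We derive all three results from one lemma (Lemma~\ref{lem:transfer}): if no
strategy of player $i$ gives a function $g$ of the outcome positive expectation
in $G$, then no polynomial-time strategy gives it more than negligible
expectation in $\G$. The point is that $g$ need not be a utility function. Writing
$\one_S$ for the indicator that play passes through $S$, we use it as follows.
\[
\begin{array}{lll}
\text{Nash equilibrium:} & g=u_i-v, & v\text{ the equilibrium payoff;}\\[2pt]
\text{optimality at }I: & g=\one_I\,(u_i-v), & v\text{ the best payoff given }I;\\[2pt]
\text{indistinguishability in }I: &
g=\dfrac{\one_{h\cdot a}}{\P[h]}-\dfrac{\one_{J\cdot a}}{\P[J]}, &
h\in I,\ J=I\setminus\{h\},\ a\text{ an action at }I.
\end{array}
\]
The simulating strategies appear only in the three-sentence proof of the lemma.
We never condition on their reaching $I$, or ask how they behave before $I$,
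and the only distinguishers we construct test equality with a fixed outcome. No
result of HPS is used.

One qualification is needed. In proving their Theorem 3.6, HPS have a player
follow his strategy up to an information set and then implement either of two
given actions. Their definition of representation does not guarantee that he
can. We state this as assumption A2 in Section~\ref{sec:defs}. It holds in both
of their examples, and we use it only where they do.
Section~\ref{sec:example} shows that the theorem on sequential equilibrium is
false without it, so no proof can simply drop it.

Computational Nash equilibrium goes back to Dodis, Halevi, and Rabin
\cite{DHR}. Gradwohl, Livne, and Rosen \cite{GLR} approach sequential
rationality through empty threats, and Psomas, Terzoglou, Wei, and Zikas
\cite{PTWZ} prove an ideal-to-real theorem for a different concept, pseudo-Nash
equilibrium. We know of no proof of the theorem on sequential equilibrium other
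than that of HPS. From it we keep two ideas: announcing a distinguisher's
verdict through an action, and trembling with negligible probability. Making a
conditional inequality linear by clearing its denominator is familiar from
correlated equilibrium \cite{Aumann}, and equation~(\ref{eq:recall}) below is
the factorization behind the sequence form \cite{vS}. It is folklore that
indistinguishability on a fixed finite set is statistical closeness.

\section{Preliminaries}

\subsection{Extensive-form games}

Let $G$ be a finite extensive-form game with players $1,\ldots,c$, terminal
histories $H^T$, utilities $u_i$, and information partitions $\I_i$. As in
\cite{HPS}, each information set $I$ has a set $A(I)$ of at least two actions,
and different information sets have disjoint action sets. A deterministic
strategy picks an action at each of the player's information sets, and a
strategy is a distribution on deterministic strategies. A behavioral strategy
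is identified with the strategy that makes its choices independently.

We write $\P_{\vec\tau}$ and $\E_{\vec\tau}$ for probability and expectation
over $H^T$ under the profile $\vec\tau$. A history, or a set of histories, is
identified with the event that play passes through it, and
$S\cdot a=\{h\cdot a:h\in S\}$. A profile is \emph{completely mixed} if every
terminal history has positive probability. It is a \emph{Nash equilibrium} (NE)
if no player can raise his expected utility by changing his strategy.

The game has \emph{perfect recall} if any two histories in an information set
$I\in\I_i$ contain the same sequence of $i$'s information sets and actions. In
that case no play meets $I$ twice. Say that a deterministic strategy $s$ of $i$
\emph{allows} $I$ if it chooses the actions in this sequence. Given
$\vec\tau_{-i}$, let $q(h)$ be the probability that $\vec\tau_{-i}$ chooses all
the other players' actions along $h$. Then, for $h\in I$,
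\begin{equation}\label{eq:recall}
\P_{(s,\vec\tau_{-i})}[h]=
\begin{cases} q(h)&\text{if $s$ allows $I$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Thus $i$ can affect whether $I$ is reached, but not the relative probabilities
of its histories.

Let $U_h(\vec\tau)$ be the expected utility of the player who moves at $h$ when
the behavioral profile $\vec\tau$ is played from $h$ on. A behavioral profile
$\vec\sigma$ and beliefs $\mu$ (a distribution on each information set) form a
\emph{sequential equilibrium} \cite{KW} if
\begin{itemize}
\item there are completely mixed behavioral profiles
$\vec\sigma^k\to\vec\sigma$ whose Bayesian beliefs $\mu^k$ converge to $\mu$, and
\item for all $i$ and $I\in\I_i$, the strategy $\sigma_i$ maximizes
$\sum_{h\in I}\mu(h)U_h(\,\cdot\,,\vec\sigma_{-i})$.
\end{itemize}
For completely mixed $\vec\tau$ and $I\in\I_i$, put
\[
v_{\vec\tau}(I)=\max_{s\text{ allows }I}\E_{(s,\vec\tau_{-i})}[u_i\mid I],
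\qquad
\delta(\vec\tau)=\max_{i,\ I\in\I_i}
\bigl(v_{\vec\tau}(I)-\E_{\vec\tau}[u_i\mid I]\bigr)\ \ge 0 .
\]
All that we need about sequential equilibrium is the following direction of
\cite[Proposition 6]{KW}, which is also the starting point of HPS. We include
its proof.

\begin{lemma}\label{lem:KW}
If $G$ has perfect recall and $(\vec\sigma,\mu)$ is a sequential equilibrium
witnessed by $\vec\sigma^1,\vec\sigma^2,\ldots$, then
$\delta(\vec\sigma^k)\to0$.
\end{lemma}

\begin{proof}
If $s$ allows $I$, then (\ref{eq:recall}) gives
$\E_{(s,\vec\sigma^k_{-i})}[u_i\mid I]
=\sum_{h\in I}\mu^k(h)U_h(s,\vec\sigma^k_{-i})$. This converges to
\[
\sum_{h\in I}\mu(h)U_h(s,\vec\sigma_{-i})\le\sum_{h\in I}\mu(h)U_h(\vec\sigma)
=\lim_k\E_{\vec\sigma^k}[u_i\mid I],
\]
and there are finitely many choices of $i$, $I$, and $s$.
\end{proof}

\subsection{Computational indistinguishability}

A function $\epsilon(n)\ge 0$ is \emph{negligible} if, for each constant $d$, it
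is eventually below $n^{-d}$. We write $x_n\lesssim y_n$ if
$x_n\le y_n+\epsilon(n)$ for some negligible $\epsilon$, and $x_n\approx y_n$
if $|x_n-y_n|$ is negligible. Neither relation depends on any finite set of
values of $n$. Ensembles $\{X_n\}$ and $\{Y_n\}$ are \emph{computationally
indistinguishable} if $\P[D(1^n,X_n)=1]\approx\P[D(1^n,Y_n)=1]$ for every
probabilistic polynomial-time Turing machine (TM) $D$.

\section{Computational Extensive-Form Games}

\subsection{Definitions}\label{sec:defs}

We recall the model of \cite{HPS}. A \emph{computational game}
$\G=(G_1,G_2,\ldots)$ is a sequence of finite games with a common set of
players, in which actions are strings of length polynomial in $n$, and legality
of histories, turns, and utilities can be computed in polynomial time. A
strategy in $\G$ is a probabilistic TM that, given $1^n$ and the player's
\emph{view}, outputs a legal action. The view consists of his information set
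in $G_n$ and the coins he has tossed so far. Machines may keep a state between
moves. A profile is completely mixed if it is so in every $G_n$.

Given maps $f_n$ from histories of $G_n$ to histories of $G$, we write
$\P^n_{\vec M}$ and $\E^n_{\vec M}$ for probability and expectation over $H^T$
when $\vec M$ is played in $G_n$ and $f_n$ is applied to the result. An action
$b$ at a history $h$ of $G_n$ \emph{represents} the last action of
$f_n(h\cdot b)$.

\begin{definition}
$\G$ \emph{$\langle\vec f,\F\rangle$-represents} $G$ if the following hold.
\begin{itemize}
\item[UG1.] $G$ and $\G$ have the same players.
\item[UG2.] Each $f_n$ is onto; preserves length, prefixes, and the player to
move; and maps each information set into an information set. What an action
represents depends only on the action and the information set of $G_n$ at which
it is played.
\item[UG3.] $f_n$ preserves the utilities of terminal histories.
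\item[UG4.] $\F$ maps strategies in $G$ to polynomial-time strategies in
$\G$,\footnote{There are only countably many TMs, so $\F$ can be defined on all
strategies only if machines may toss coins of arbitrary fixed bias. The reader
may allow this, or restrict the domain of $\F$: we apply $\F$ only to the given
profile and to the profiles $\vec\sigma^k$, which by continuity can be taken to
have rational probabilities.} and acts on profiles componentwise. For every
profile $\vec\tau$ and player $i$:
\begin{itemize}
\item[(a)] $\P^n_{\F(\vec\tau)}[z]\approx\P_{\vec\tau}[z]$ for all $z\in H^T$;
\item[(b)] some polynomial-time TM, given $1^n$, a view reachable when $i$
plays $\F(\tau_i)$, and a random tape, outputs the action of $G$ represented by
the move that $\F(\tau_i)$ makes with that view and tape;
\item[(c)] for each polynomial-time strategy $N$ of $i$, there are strategies
$\tau'_1,\tau'_2,\ldots$ of $i$ in $G$ such that
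$\{\P^n_{(N,\F(\vec\tau_{-i}))}\}_n$ and $\{\P_{(\tau'_n,\vec\tau_{-i})}\}_n$
are computationally indistinguishable.
\end{itemize}
\end{itemize}
\end{definition}

From now on, $\G$ $\langle\vec f,\F\rangle$-represents $G$. By UG3,
$\E^n_{\vec M}[u_i]$ is $i$'s expected utility in $G_n$. Since action sets are
disjoint, UG4(b) lets a player who has so far followed $\F(\tau_i)$ compute
which information set of $G$ he is at: he runs the machine of UG4(b), padding
his coins with zeros. So ``follow $\F(\tau_i)$ until $I$ is reached, then switch
to $M'$\,'' is a polynomial-time strategy whenever $M'$ is.

The proof in \cite{HPS} for sequential equilibrium uses two more properties of
$\G$, without listing them as hypotheses.
\begin{itemize}
\item[A1.] There is a completely mixed profile $\vec R$ in $\G$.
\item[A2.] For each strategy $\tau_i$ and non-singleton $I\in\I_i$, there are
distinct $a,a'\in A(I)$ such that, having followed $\F(\tau_i)$ up to $I$,
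player $i$ can compute in polynomial time an action representing $a$ and an
action representing $a'$.
\end{itemize}
HPS use A1 when their machines play random legal actions; without it, no profile
could satisfy Definition~\ref{def:seq}. They use A2 in the proof of their
Theorem 3.6. It holds in their commitment game and in their protocol for
correlated equilibrium, where the actions at non-singleton information sets are
sent in the clear.

\subsection{Transferring linear inequalities}

\begin{lemma}\label{lem:transfer}
Fix a profile $\vec\tau$ in $G$, a player $i$, and $g:H^T\to\mathbb R$. If
$\E_{(s,\vec\tau_{-i})}[g]\le0$ for all deterministic strategies $s$ of $i$,
then $\E^n_{(N,\F(\vec\tau_{-i}))}[g]\lesssim0$ for all polynomial-time
strategies $N$ of $i$.
\end{lemma}

\begin{proof}
Take $\tau'_1,\tau'_2,\ldots$ from UG4(c). For each $z\in H^T$, testing equality
with $z$ is a polynomial-time distinguisher, so
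$\P^n_{(N,\F(\vec\tau_{-i}))}[z]\approx\P_{(\tau'_n,\vec\tau_{-i})}[z]$.
Multiplying by $g(z)$ and summing over the finite set $H^T$ gives
$\E^n_{(N,\F(\vec\tau_{-i}))}[g]\approx\E_{(\tau'_n,\vec\tau_{-i})}[g]$, and the
right side is an average of nonpositive numbers.
\end{proof}

\subsection{Consistent partition structures}

\begin{definition}
A partition of the histories of $G$ at which $i$ moves is
\emph{$\vec M$-consistent} if the following holds for each cell $I$ and each
$h\in I$ such that $\P^n_{\vec M}[h]$ and $\P^n_{\vec M}[I\setminus\{h\}]$ are
non-negligible. Under $\vec M$, the view $X_n$ of $i$ at $h$, conditional on
reaching $h$, is computationally indistinguishable from his view $Y_n$ at
$I\setminus\{h\}$, conditional on reaching $I\setminus\{h\}$.\footnote{HPS write
$X_n$ and $Y_n$ as normalized weights on views. We take the weight of a view to
be the probability of having it at a history that maps to $h$ (resp., into
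$I\setminus\{h\}$), which is how their proof uses it.}
\end{definition}

The idea of the next proof is that an advantage in distinguishing $X_n$ from
$Y_n$ is the expected gain from a bet that is fair in $G$.

\begin{theorem}\label{thm:consistent}
If $G$ has perfect recall and A2 holds, then $\I_i$ is
$\F(\vec\sigma)$-consistent for every profile $\vec\sigma$ and player $i$.
\end{theorem}

\begin{proof}
Let $h\in I\in\I_i$ and $J=I\setminus\{h\}$. By UG4(a), we need consider only
the case where $\alpha=\P_{\vec\sigma}[h]$ and $\beta=\P_{\vec\sigma}[J]$ are
positive. Take $a,a'$ from A2, and let
\[
g=\one_{h\cdot a}/\alpha-\one_{J\cdot a}/\beta .
\]
If $s$ allows $I$ and $s(I)=a$, then by (\ref{eq:recall}) the probabilities of
$h\cdot a$ and $J\cdot a$ under $(s,\vec\sigma_{-i})$ are in the ratio
$\alpha:\beta$. Otherwise both are $0$. So $\E_{(s,\vec\sigma_{-i})}[g]=0$ for
every deterministic $s$.

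Given a distinguisher $D$, let $N$ play as $\F(\sigma_i)$, except that at $I$ it
runs $D$ on its view and plays an action representing $a$ if $D$ outputs $1$,
and one representing $a'$ if not. Lemma~\ref{lem:transfer}, applied to $g$ and
to $-g$, gives
\[
0\approx\E^n_{(N,\F(\vec\sigma_{-i}))}[g]
=\frac{\P^n_{\F(\vec\sigma)}[h]}{\alpha}\,\P[D(1^n,X_n)=1]
-\frac{\P^n_{\F(\vec\sigma)}[J]}{\beta}\,\P[D(1^n,Y_n)=1].
\]
By UG4(a), both fractions are negligibly close to $1$. Hence the advantage of
$D$ is negligible.
\end{proof}

\section{Solution Concepts for Computational Games}

\subsection{Computational Nash equilibrium}

\begin{definition}
$\vec M$ is a \emph{computational NE} of $\G$ if
$\E^n_{(M',\vec M_{-i})}[u_i]\lesssim\E^n_{\vec M}[u_i]$ for each player $i$ and
each polynomial-time strategy $M'$ of $i$.
\end{definition}

\begin{theorem}\label{thm:nash}
If $\vec\sigma$ is a NE of $G$, then $\F(\vec\sigma)$ is a computational NE of
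$\G$.
\end{theorem}

\begin{proof}
Let $v=\E_{\vec\sigma}[u_i]$. Lemma~\ref{lem:transfer} with $g=u_i-v$, followed
by UG4(a), gives
$\E^n_{(M',\F(\vec\sigma_{-i}))}[u_i]\lesssim v\approx\E^n_{\F(\vec\sigma)}[u_i]$.
\end{proof}

\subsection{Computational sequential equilibrium}

Let $(M,I,M')$ be the strategy that follows $M$ until the history maps into $I$,
and follows $M'$ from then on. HPS do not define convergence of machines. We say
that $\vec M^k$ \emph{converges} to $\vec M$ if, for each $n$ and $j$, the
machines $M^k_j$ and $M_j$ can be coupled so that the probability that they ever
act differently in $G_n$ tends to $0$ as $k\to\infty$. Other readings are
discussed after the proof.

\begin{definition}\label{def:seq}
$\vec M$ is a \emph{computational sequential equilibrium} of $\G$ if there are
completely mixed profiles $\vec M^k$ converging to $\vec M$, and numbers
$\delta_k\to0$, with the following property. For each $k$ and $i$ there is an
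$\vec M$-consistent partition for $i$ such that, for each cell $I$ and each
polynomial-time strategy $M'$ of $i$,\footnote{The negligible function in
(\ref{eq:seq}) may depend on $k$, $I$, and $M'$. The wording in \cite{HPS} also
lets it and the partition depend on $n$; we prove the stronger, intended
statement.}
\begin{equation}\label{eq:seq}
\E^n_{((M^k_i,I,M'),\vec M^k_{-i})}[u_i\mid I]\ \lesssim\
\E^n_{\vec M^k}[u_i\mid I]+\delta_k .
\end{equation}
\end{definition}

\begin{theorem}\label{thm:seq}
Suppose that $G$ has perfect recall and that A1 and A2 hold. If
$(\vec\sigma,\mu)$ is a sequential equilibrium of $G$, then $\F(\vec\sigma)$ is
a computational sequential equilibrium of $\G$.
\end{theorem}

\begin{proof}
Take $\vec\sigma^k$ from Lemma~\ref{lem:KW}, and let
$\delta_k=\delta(\vec\sigma^k)$. In $G_n$, the machine $M^k_j$ begins by tossing
$n+k$ coins. If all are heads, it runs $R_j$ for the whole game. Otherwise it
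runs $\F(\sigma_j)$ if $n\le k$, and $\F(\sigma^k_j)$ if $n>k$. Then $\vec M^k$
is completely mixed and converges to $\F(\vec\sigma)$. For the partition we take
$\I_i$, which is $\F(\vec\sigma)$-consistent by Theorem~\ref{thm:consistent}.

Fix $k$, $I\in\I_i$, and $M'$. Write $\vec\tau=\vec\sigma^k$,
$v=v_{\vec\tau}(I)$, and $\vec L=((M^k_i,I,M'),\vec M^k_{-i})$. Let $N$ toss the
initial coins but ignore them, follow $\F(\tau_i)$ until $I$, and then switch to
$M'$. For $n>k$, outside an event of probability at most $c2^{-n}$, the profile
$\vec M^k$ plays as $\F(\vec\tau)$ and $\vec L$ plays as
$(N,\F(\vec\tau_{-i}))$. So by UG4(a),
\begin{equation}\label{eq:close}
\P^n_{\vec L}[I]=\P^n_{\vec M^k}[I]\approx\P_{\vec\tau}[I]>0
\qquad\text{and}\qquad
\E^n_{\vec M^k}[u_i\mid I]\approx\E_{\vec\tau}[u_i\mid I].
\end{equation}

Now let $g=\one_I\,(u_i-v)$. Against $\vec\tau_{-i}$, a deterministic strategy
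either never reaches $I$ or earns at most $v$ conditional on $I$. Thus
Lemma~\ref{lem:transfer} applies, and
\[
\P^n_{\vec L}[I]\,\bigl(\E^n_{\vec L}[u_i\mid I]-v\bigr)
=\E^n_{\vec L}[g]\approx\E^n_{(N,\F(\vec\tau_{-i}))}[g]\lesssim0 .
\]
By (\ref{eq:close}), the first factor tends to a positive constant. Dividing by
it, we get
\[
\E^n_{\vec L}[u_i\mid I]\ \lesssim\ v\ \le\ \E_{\vec\tau}[u_i\mid I]+\delta_k
\ \approx\ \E^n_{\vec M^k}[u_i\mid I]+\delta_k . \qedhere
\]
\end{proof}

The machines $M^k_j$ run in polynomial time if the $R_j$ do. The case $n\le k$
is there only because UG4 does not make $\F$ continuous. The same machines also
converge in other natural senses. By UG4(a),
$\lim_k\lim_n\P^n_{\vec M^k}=\P_{\vec\sigma}=\lim_n\P^n_{\F(\vec\sigma)}$. And
if $\F(\vec\sigma^k)$ converges to $\F(\vec\sigma)$ uniformly in $n$, then so
does $\vec M^k$, since in every $G_n$ the machine $M^k_j$ agrees with
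$\F(\sigma_j)$ or with $\F(\sigma^k_j)$ except with probability at most
$2^{-k}$.

\section{Example: Why the Player Must Have a Choice}\label{sec:example}

We show that A2 cannot be omitted from Theorem~\ref{thm:seq}, whatever notion of
convergence is used. This section plays no part in the proofs above.

In $G$, player 2 secretly picks a bit $d$ that does not affect payoffs, player 1
secretly picks a bit $x$, and player 2 makes a guess $y$. Player 2 wins if
$y=x$, and player 1 wins otherwise; the winner gets 1 and the loser 0. The
profile $\vec\sigma$ in which all choices are uniform is a completely mixed NE,
and so is a sequential equilibrium.

All the games $G_n$ are the same. Together with $d$, player 2 secretly picks a
mode, \emph{blind} or \emph{peek}. In blind mode, play continues as in $G$. In
peek mode he sees $x$, but both of the actions then available to him represent
$y=0$. The map $f_n$ forgets the mode. For player 1, $\F$ changes nothing. For
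player 2, it samples a deterministic strategy and follows it, peeking exactly
when that strategy is going to guess $0$. Conditions UG1--UG3, UG4(a), UG4(b),
and A1 are immediate. UG4(c) holds with no error, since $x$ is independent of
$(d,y)$ under every profile in $G_n$. But A2 fails, because a player who has
peeked cannot guess $1$.

Under $\F(\vec\sigma)$, every history $(d,x)$ has probability $1/4$, and
conditional on it, player 2's view reveals the history with probability $1/2$.
So the only $\F(\vec\sigma)$-consistent partition for player 2 is the one into
singletons. Suppose that $\vec M^k$ and $\delta_k$ satisfy
Definition~\ref{def:seq}. Choose $k$ and $\eta$ with $\delta_k<\eta<1/6$, and
choose $n$ so large that each of the finitely many deviations below gains at
most $\eta$ in each cell.

At $(d,0)$, player 2 can win for certain by guessing $0$. Hence $\vec M^k$
guesses $1$ with probability at most $\eta$. Player 1 can then get at least
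$1-\eta$ by choosing $x=1$, so under $\vec M^k$ she gets at least $1-2\eta$, and
player 2 gets at most $2\eta$. But at the empty history, player 2 can secure
$1/2$ by guessing blindly at random. Thus $1/2\le3\eta$, a contradiction. So
$\F(\vec\sigma)$ is not a computational sequential equilibrium.

\section{Conclusion}

Representation preserves, up to negligible error, every linear constraint on the
outcomes that one player can bring about. The equilibrium theorems of HPS follow
by writing down three such constraints. Theorem~\ref{thm:nash}, and inequality
(\ref{eq:seq}) at the information sets of $G$, hold without A2. That assumption
is needed only to turn what a player can distinguish into something he can do,
and so into an outcome. The argument does rely on $G$ being fixed and finite.
For underlying games that grow with $n$, both the sum in
Lemma~\ref{lem:transfer} and the division by the probability of reaching $I$
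would need quantitative control.

\end{document}
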